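\documentclass[10pt,conference,twocolumn]{IEEEtran}

\usepackage{amssymb, amsmath}

\title{A Short Proof of the Koetter--Vontobel Bound \\
       for LP Decoding of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\defeq}{\triangleq}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vlambda}{\boldsymbol{\lambda}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\fp}{\mathcal{P}(\mathbf{H})}
\newcommand{\nb}[1]{\partial(#1)}
\newcommand{\mut}[1]{\mu^{(#1)}}
\newcommand{\nut}[1]{\nu^{(#1)}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}

\newenvironment{Proof}%
  {\noindent \emph{Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\progbox}[2]
{\par\medskip
 \noindent\fbox{\begin{minipage}{0.95\columnwidth}
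   \underline{\textbf{#1}}\par\smallskip #2
 \end{minipage}}\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
  Koetter and Vontobel showed that linear programming decoding of regular
  low-density parity-check codes of logarithmic girth has a noise threshold,
  and they bounded the word error probability below this threshold. In this
  paper, we give a short, self-contained proof of their theorem. The dual
  witnesses, tree decompositions, and graph covers of earlier proofs are
  replaced by one weighted sum of messages, which stays non-positive whenever
  the decoder fails.
\end{abstract}

\section{Introduction}

Our aim is to prove, as directly as possible, the theorem of Koetter and
Vontobel~\cite{KV} on linear programming (LP) decoding~\cite{FWK} of
$(J,K)$-regular low-density parity-check (LDPC) codes. It says that, for codes
of logarithmic girth and channels with Bhattacharyya parameter at most
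$1/(K-1)$, the word error probability is exponentially small in a power of the
block length. This parallels Wiberg's bound~\cite{Wiberg} for the min-sum
algorithm (MSA).

The hard part is to show that a failure of the LP decoder, which is a global
event, is visible in some small neighborhood of the Tanner graph. In~\cite{KV}
this is done with a dual witness, assembled from attenuated MSA messages on
all computation trees after a change of initialization. Arora, Daskalakis, and
Steurer~\cite{ADS} instead write each pseudo-codeword, up to scaling, as the
mean of a random ``skinny tree''; Vontobel~\cite{Vontobel} extended this
random-walk construction to general factor graphs. The simplest earlier proof
that we know of is due to Halabi and Even~\cite{HE1} (see also~\cite{HE2}),
who decompose only codewords into trees and then reach pseudo-codewords
through a lifting lemma and the graph-cover description of the LP. Our proof
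needs none of these constructions. We weight the messages of a min-sum
recursion by the offending pseudo-codeword, add them up over the whole graph,
and check in two lines that the sum never becomes positive.

This argument (the proof of Lemma~\ref{lemma:failure}) is our contribution,
and the ingredients around it have precedents. The recursion, the criterion
that it provides, and its analysis by exponential moments come
from~\cite{ADS, HE1}. Lemma~\ref{lemma:pairing} is a version
of~\cite[Lemma~3]{KV} without the positivity assumption. A summation of
message updates over all edges was used by Jian and Pfister~\cite{JP} to
compare fixed points of attenuated max-product decoding with codewords.
Everything that we need is proved below.

\section{Notation and Basics}

Let $\mH$ be a binary $M \times N$ parity-check matrix with $J$ ones in every
column and $K$ ones in every row, where $J, K \geq 3$.\footnote{These are the
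degrees treated in~\cite{KV}, where the lemmas take $K > 2$ and the estimates
divide by $J-2$.} Its Tanner graph joins variable node $i$ to check node $j$
when bit $i$ takes part in check $j$. We write $\edges$ for the set of the
$NJ$ edges $(i,j)$, and $\nb{i}$ and $\nb{j}$ for the sets of neighbors of $i$
and $j$. The girth is the length of a shortest cycle in this graph.

As in~\cite{KV}, we let the all-zeros word be sent over a memoryless
binary-input output-symmetric channel. (The end of Section~\ref{sec:msa}
covers arbitrary codewords and asymmetric channels.) The log-likelihood ratios
\begin{align*}
  \lambda_i \defeq \log \frac{P_{Y|X}(y_i|0)}{P_{Y|X}(y_i|1)}
\end{align*}
are then independent and identically distributed,\footnote{The value
$\lambda_i = +\infty$ is allowed, with $0 \cdot \infty = 0$. This is harmless,
since we only form minima and sums with non-negative coefficients. For
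discrete outputs, the integral in~\eqref{eq:gamma} is a sum.} and the
Bhattacharyya parameter is
\begin{align}
  \gamma
    \defeq \int \! \sqrt{P_{Y|X}(y|0) P_{Y|X}(y|1)} \, \mathrm{d}y
    = \Ex\bigl[ e^{-\lambda_i/2} \bigr].
  \label{eq:gamma}
\end{align}

\section{LP Decoding}

For a check node $j$, let $\mathcal{C}_j \subset \R^N$ consist of the
$0$--$1$ vectors that have an even number of ones in $\nb{j}$, and let
$\conv(\mathcal{C}_j)$ be its convex hull. The decoder solves the following
program.

\progbox{LP Decoding}
{
  Minimize: $\langle \vlambda, \vx \rangle \defeq \sum_i \lambda_i x_i$

  Subject to: $\vx \in \fp \defeq \bigcap_j \conv(\mathcal{C}_j)$
}

\noindent The points of $\fp$ are called pseudo-codewords. We say that the
decoder \emph{fails} if some non-zero $\vx \in \fp$ has
$\langle \vlambda, \vx \rangle \leq 0$, and we denote the probability of this
event by $P_W$. Ties thus count as errors, so the channel output need not be
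continuous.

Apart from non-negativity, we use just one property of pseudo-codewords.

\begin{Lemma}
  \label{lemma:pairing}
  Let $\vx \in \fp$ and let $j$ be a check node. For any values
  $m_i \in (-\infty, +\infty]$, $i \in \nb{j}$,
  \begin{align*}
    \sum_{i \in \nb{j}} x_i \min_{k \in \nb{j} \setminus \{i\}} m_k
      \leq \sum_{i \in \nb{j}} x_i m_i.
  \end{align*}
\end{Lemma}

\begin{Proof}
  Both sides are linear in $\vx$, and $\vx \in \conv(\mathcal{C}_j)$, so it
  suffices to consider $\vx \in \mathcal{C}_j$. Split the ones of $\vx$ in
  $\nb{j}$ into pairs. A pair $\{i, k\}$ contributes at most $m_k + m_i$ to
  the left-hand side and exactly $m_i + m_k$ to the right-hand side.
\end{Proof}

\section{MSA Messages}
\label{sec:msa}

Lemma~\ref{lemma:pairing} suggests the variant of the MSA in which a check
node sends the plain minimum of its other inputs, with no signs or absolute
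values taken. It serves only as a tool for the analysis.

\progbox{Min-Sum Recursion}
{
  For all $(i,j) \in \edges$, set $\mut{0}_{i,j} := \lambda_i$ and, for
  $\ell \geq 0$,
  \begin{align*}
    \nut{\ell}_{i,j}
      &:= \min_{k \in \nb{j} \setminus \{i\}} \mut{\ell}_{k,j}, \\
    \mut{\ell+1}_{i,j}
      &:= \lambda_i + \sum_{j' \in \nb{i} \setminus \{j\}} \nut{\ell}_{i,j'}.
  \end{align*}
}

\noindent These messages detect every failure of the LP decoder, whatever the
girth.

\begin{Lemma}
  \label{lemma:failure}
  If the LP decoder fails, then for every $\ell \geq 0$ there is an edge
  $(i,j)$ with $\nut{\ell}_{i,j} \leq 0$.
\end{Lemma}

\begin{Proof}
  Take a non-zero $\vx \in \fp$ with $\langle \vlambda, \vx \rangle \leq 0$.
  For any family $m$ of values on the edges, put
  $S(m) \defeq \sum_{(i,j) \in \edges} x_i m_{i,j}$. Then
  \begin{align}
    S(\nut{\ell})
      &\leq S(\mut{\ell}),
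         \label{eq:check} \\
    S(\mut{\ell+1})
      &= J \langle \vlambda, \vx \rangle + (J-1) \, S(\nut{\ell}).
         \label{eq:variable}
  \end{align}
  Indeed, \eqref{eq:check} is Lemma~\ref{lemma:pairing} summed over the check
  nodes, and \eqref{eq:variable} holds because each message entering a
  variable node occurs in $J-1$ of the $J$ messages leaving it. Since
  $S(\mut{0}) = J \langle \vlambda, \vx \rangle \leq 0$, induction gives
  $S(\nut{\ell}) \leq 0$ for all $\ell$. The weights $x_i$ are non-negative
  and not all zero, so some $\nut{\ell}_{i,j}$ is at most zero.
\end{Proof}

It remains to see that a non-positive message is unlikely. The relevant
constant, which depends only on $K$ and the channel, is
\begin{align*}
  \delta
    \defeq \Ex\Bigl[ \, \max_{1 \leq k \leq K-1} e^{-\lambda_k/2} \Bigr].
\end{align*}

\begin{Lemma}
  \label{lemma:moment}
  Let $\gamma \leq \frac{1}{K-1}$, and let $L \geq 0$ be an integer such that
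  the girth exceeds $4L$. Then $\delta < 1$, and every edge $(i,j)$ satisfies
  \begin{align*}
    P\bigl( \nut{L}_{i,j} \leq 0 \bigr) \leq \delta^{(J-1)^L}.
  \end{align*}
\end{Lemma}

\begin{Proof}
  If $\gamma = 0$ then $\delta = 0$. Otherwise, with positive probability the
  $K-1 \geq 2$ terms $e^{-\lambda_k/2}$ are all positive, and then their
  maximum is strictly smaller than their sum. Hence
  $\delta < (K-1)\gamma \leq 1$.

  Let $a_\ell$ be the largest value of $\Ex[\exp(-\nut{\ell}_{i,j}/2)]$ over
  all edges, so that $a_0 = \delta$. Let $1 \leq \ell \leq L$. By the
  recursion, $\nut{\ell-1}_{i,j}$ depends only on the $\lambda_k$ at the ends
  of non-backtracking walks of length at most $2\ell$ that leave $i$ through
  $j$. As there is no cycle of length at most $4\ell$, these sets of endpoints
  are disjoint for different $j \in \nb{i}$, and none contains $i$. The $J$
  summands of $\mut{\ell}_{i,j}$ are therefore independent,
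  and~\eqref{eq:gamma} gives
  \begin{align*}
    \Ex\bigl[ \exp(-\mut{\ell}_{i,j}/2) \bigr]
      \leq \gamma \, a_{\ell-1}^{J-1}
  \end{align*}
  for every edge. Now $\exp(-\nut{\ell}_{i,j}/2)$ is the maximum of the $K-1$
  terms $\exp(-\mut{\ell}_{k,j}/2)$, $k \in \nb{j} \setminus \{i\}$, and so it
  is at most their sum. Thus
  \begin{align}
    a_\ell \leq (K-1) \gamma \, a_{\ell-1}^{J-1} \leq a_{\ell-1}^{J-1}.
    \label{eq:moment}
  \end{align}
  By Markov's inequality,
  $P( \nut{L}_{i,j} \leq 0 ) \leq a_L \leq \delta^{(J-1)^L}$.
\end{Proof}

The theorem concerns sequences of codes in which a code of length $N$ has
girth larger than $4L$ for some integer $L \geq 0$ with
\begin{align}
  L \geq \frac{\log(N)}{2 \log((J-1)(K-1))} - \kappa,
  \label{eq:girth}
\end{align}
where $\kappa$ is a constant.\footnote{In~\cite{KV} this hypothesis is phrased
as follows: $L$ iterations close no cycle as long as $L$ is at most the
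right-hand side of~\eqref{eq:girth}. Rounding to an integer, and the choice
between girth $\geq 4L$ and girth $> 4L$, affect only the value of $\kappa$.}
Such sequences were constructed by Gallager~\cite{Gallager}.

\begin{Theorem}[Koetter and Vontobel]
  \label{theorem:main}
  Consider a sequence of $(J,K)$-regular LDPC codes that
  obeys~\eqref{eq:girth}, used on a memoryless channel with
  $\gamma \leq \frac{1}{K-1}$. There are positive constants $\eta_1$ and
  $\eta_2$, independent of $N$, such that under LP decoding
  \begin{align*}
    P_W < \eta_1 2^{-\eta_2 N^{\beta}},
    \quad
    \beta \defeq \frac{\log(J-1)}{2 \log((J-1)(K-1))}.
  \end{align*}
  In particular, $P_W \to 0$ as $N \to \infty$.
\end{Theorem}

\begin{Proof}
  By~\eqref{eq:girth} we have $(J-1)^L \geq (J-1)^{-\kappa} N^\beta$. Since
  $\delta < 1$, we can choose $\eta_2 > 0$ with
  $\delta^{(J-1)^{-\kappa}} \leq 2^{-2\eta_2}$.
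  Lemmas~\ref{lemma:failure} and~\ref{lemma:moment} and a union bound over the
  edges give
  \begin{align*}
    P_W \leq NJ \, \delta^{(J-1)^L} \leq NJ \, 2^{-2 \eta_2 N^\beta}.
  \end{align*}
  Take any $\eta_1 > \sup_N NJ \, 2^{-\eta_2 N^\beta}$; the supremum is finite
  because $\beta > 0$.
\end{Proof}

The proof includes the boundary case $\gamma = \frac{1}{K-1}$. That case is
part of the statement in~\cite{KV}, although the union bound given there
decays only under strict inequality. (For log-likelihood ratios with a
density, the criterion of~\cite[Theorem~2]{HE1} also applies at the boundary.)
Below the boundary, keeping the factor $(K-1)\gamma$ in~\eqref{eq:moment} and
using $a_0 \leq (K-1)\gamma$ yields, for girth larger than $4L$, the explicit
bound
\begin{align*}
  P_W \leq NJ \bigl( (K-1)\gamma \bigr)^{\frac{(J-1)^{L+1}-1}{J-2}}.
\end{align*}

Neither the all-zeros word nor the symmetry of the channel is essential.
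Suppose that a codeword $\vc$ is sent over any binary-input memoryless
channel, and put $x'_i \defeq |x_i - c_i|$ and
$\lambda'_i \defeq (-1)^{c_i} \lambda_i$. The map $\vx \mapsto \vx'$ is affine
on $[0,1]^N$ and permutes each $\mathcal{C}_j$, so it preserves $\fp$. It
sends $\vc$ to $\vzero$, and
$\langle \vlambda, \vx - \vc \rangle = \langle \vlambda', \vx' \rangle$. A
decoding error is therefore a failure, in our sense, for $\vlambda'$. The
$\lambda'_i$ are independent, each has one of two distributions, and
$\Ex[e^{-\lambda'_i/2}] = \gamma$ for both. The expectation defining $\delta$
now has at most $K$ possible values, according to how many of the $K-1$ bits
involved are ones, and each value is below one by the same argument. With
$\delta$ the largest of them we have $a_0 \leq \delta$, and the rest of the
proof is unchanged.

We close by noting that the same summation also gives the weighted criterion
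of~\cite{ADS, HE1}. Fix weights $w_\ell \geq 0$, and use $w_\ell \lambda_i$ in
place of $\lambda_i$ in the definition of $\mut{\ell}_{i,j}$. In the proof of
Lemma~\ref{lemma:failure}, this only multiplies the terms
$J \langle \vlambda, \vx \rangle$ by non-negative numbers. A failure thus
still forces $S(\nut{\ell}) \leq 0$, and hence
\begin{align*}
  \sum_{j \in \nb{i}} \nut{\ell}_{i,j} \leq 0
  \quad \text{for some variable node } i.
\end{align*}
On a tree-like neighborhood this sum is the least weighted cost of a skinny
tree rooted at $i$. We have thus recovered the implication from local
optimality to LP optimality on which the improved thresholds of those papers
rest.

\begin{thebibliography}{9}

\bibitem{KV}
R.~Koetter and P.~O. Vontobel, ``On the block error probability of LP decoding
of LDPC codes,'' 2006, arXiv:cs/0602086.

\bibitem{FWK}
J.~Feldman, M.~J. Wainwright, and D.~R. Karger, ``Using linear programming to
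decode binary linear codes,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~51,
no.~3, pp.~954--972, 2005.

\bibitem{Wiberg}
N.~Wiberg, {\em Codes and Decoding on General Graphs}.
PhD thesis, Link\"oping University, Sweden, 1996.

\bibitem{ADS}
S.~Arora, C.~Daskalakis, and D.~Steurer, ``Message-passing algorithms and
improved LP decoding,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~58, no.~12,
2012. Preliminary version in {\em Proc.\ ACM STOC}, 2009.

\bibitem{Vontobel}
P.~O. Vontobel, ``A factor-graph-based random walk, and its relevance for LP
decoding analysis and Bethe entropy characterization,'' in {\em Proc.\
Information Theory and Applications Workshop}, 2010.

\bibitem{HE1}
N.~Halabi and G.~Even, ``LP decoding of regular LDPC codes in memoryless
channels,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.~57, no.~2, 2011.
Theorem numbers refer to arXiv:1002.3117.

\bibitem{HE2}
N.~Halabi and G.~Even, ``On decoding irregular Tanner codes with
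local-optimality guarantees,'' 2011, arXiv:1107.2677.

\bibitem{JP}
Y.-Y. Jian and H.~D. Pfister, ``Convergence of weighted min-sum decoding via
dynamic programming on trees,'' 2011, arXiv:1107.3177.

\bibitem{Gallager}
R.~G. Gallager, {\em Low-Density Parity-Check Codes}.
M.I.T. Press, Cambridge, MA, 1963.

\end{thebibliography}

\end{document}
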